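# Open windows of anomalous random walks of 2-d solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of the complex Ginzburg–Landau equation, exploding solitons pass from rest to normal diffusion through windows of subdiffusion with different exponents. The known dissipative mechanisms of deterministic subdiffusion need an exact marginality and do not account for this. We derive such a transition from chaotic switching between symmetric states, none of which is marginal. For a reduced deterministic model, and for any dynamics that obeys three stated estimates, we prove that the mean-squared displacement is successively bounded and of order $\ln t$, $t^\alpha$, $t/\ln t$ and $t$. Subdiffusion occupies an open set of parameters, where $\alpha$ solves an explicit equation and takes every value in $(0,1)$. The same equation gives the tail of the waiting times, also in the normal regime. We derive the distributions of generalized diffusivities and extend the time-averaged one to finite ratios of lag to observation time. Whether the Ginzburg–Landau equation satisfies the estimates at the simulated parameters remains open.

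> A pulse of light in a medium with gain and loss can explode again and again. Symmetric explosions leave it in place, and asymmetric ones displace it. We show how a competition between two kinds of symmetric explosion can suppress the asymmetric ones for very long times. The pulse then spreads more slowly than a Brownian particle, over a whole range of parameters.

## I. Introduction

Cisternas, Albers and Radons [1] followed the center of an exploding two-dimensional soliton while varying the linear loss $\mu$. They twice found the sequence of rest, subdiffusion and normal diffusion, with subdiffusive exponents $1/2$ and $3/4$. The anomalous data were described by a continuous-time random walk (CTRW) with an assumed heavy-tailed waiting time. An earlier study [2] reported approximate waiting-time tails $t^{-\alpha}$ with $\alpha=0.75$ in an anomalous case and $\alpha=1.3$ in a normal one. Later Markov and hidden Markov descriptions concern normal diffusion in one dimension [3].

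These observations do not fit the usual explanations. Marginal fixed points produce subdiffusion in maps [4] and delay equations [5], and it can be transferred to systems with Euclidean symmetry [6]. A generic perturbation removes the marginality. On-off intermittency needs a vanishing Lyapunov exponent and gives $\alpha=1/2$ at that single parameter value [7,8]. Elsewhere its power law is cut off.

We combine two established ideas. Symmetry makes heteroclinic cycles robust, also between chaotic states, and each turn multiplies the logarithm of the distance to the cycle by a ratio of rates [9,10]. Random multipliers, in turn, generate power laws [11,12]. The latter effect produces open regions of anomalous behavior for walks in random environments [13] and for polling systems [14], which are the closest probabilistic precedents. Stable limits are known for recursions that contract on average [15]. Chaotic branching in heteroclinic networks appears in Ref. [16]. To our knowledge, these ideas have not been joined into a mechanism for deterministic subdiffusion.

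This article has three objectives:

(i) Derive the whole transition from rest to normal diffusion, including its thresholds.

(ii) Prove that the anomalous window is open and determine its exponent.

(iii) Obtain the distributions of generalized diffusivities from the dynamics, without assuming a CTRW.

## II. The model

The simulations of Refs. [1,2] use

$$\partial_tA=D_0\nabla^2A+\mu A+\beta|A|^2A+\gamma|A|^4A. \tag{1}$$

A field with twofold or threefold rotational symmetry keeps that symmetry, so its center cannot move. Let $z_2,z_3\in\mathbb C$ be amplitudes of deformations with angular numbers 2 and 3. A rotation by $\varphi$ acts as $z_m\to e^{im\varphi}z_m$. Neither mode alone displaces the soliton, but the product $\bar z_2z_3$ transforms like a vector and does.

Our reduced model is built on this structure. It is deterministic and commutes with rotations and translations. It is not derived from Eq. (1).

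There are axisymmetric chaotic states $S_0,S_1,\dots,S_J$. In $S_0$ the growing mode is $z_+=z_3$ and the decaying mode is $z_-=z_2$. In the other states the roles are reversed. The internal chaos is a piecewise linear map of $\omega\in[0,1)$ with finitely many full branches. Its current branch is the symbol $\xi$. The ensemble is a uniform distribution of the initial $\omega$, so successive symbols are independent.

**Quiet stage.** While $|z_+|<1$ in state $S_j$, the position $r\in\mathbb C$ is constant and

$$\dot z_+=\lambda_j(\xi)z_++N_+,\qquad \dot z_-=-\kappa_j(\xi)z_-+N_-. \tag{2}$$

The variable $\omega$ is iterated once per unit of time, which represents one axisymmetric explosion. The rates $\lambda_j,\kappa_j$ have positive real parts, with means $\bar\lambda_j,\bar\kappa_j$.

The $N_\pm$ are arbitrary smooth equivariant terms of higher order, which may depend on $j$ and $\xi$. Symmetry forces $N_\pm=0$ on $z_\pm=0$. Hence $|N_\pm|\le\epsilon_0|z_\pm|(|z_+|+|z_-|)$ for $|z_\pm|\le1$. We assume that $\epsilon_0$ is small compared with the rates.

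**Burst.** When $|z_+|$ reaches 1, a new symbol is generated and

$$r\to r+d\,e^{i\varphi}\bar z_2z_3,\qquad z_m\to a_me^{im\varphi}z_m\quad(m=2,3). \tag{3}$$

A burst from $S_j$, $j\ge1$, leads to $S_0$. A burst from $S_0$ leads to a state $S_j$ selected by the symbol, with probability $p_j>0$. The next quiet stage starts with another new symbol.

The coefficients $d,a_2,a_3$ depend on the state and the symbol. They are continuous, nonvanishing, rotation-invariant functions on $|z_2|,|z_3|\le1$, with $|a_m|<1/e$. The angle $\varphi$ is an independent component of the symbol that enters only as shown. We take $e^{i\varphi}$ and $e^{2i\varphi}$ to have mean zero, since no directional persistence was seen in Ref. [2].

A *cycle* runs from one entry into $S_0$ to the next, and the motion starts at such an entry. Cycle $n$ begins at time $t_n$, lasts $w_n=t_{n+1}-t_n$, and visits $S_{j_n}$. Its *depth* is $\ell_n=-\ln|z_3(t_n)|\ge1$. For large depth, $\ell_{n+1}\approx\delta_{j_n}\ell_n$ and $w_n\approx\theta_{j_n}\ell_n$, where

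$$\delta_j=\frac{\bar\kappa_0\bar\kappa_j}{\bar\lambda_0\bar\lambda_j},\qquad \theta_j=\frac1{\bar\lambda_0}\Big(1+\frac{\bar\kappa_0}{\bar\lambda_j}\Big). \tag{4}$$

Deep cycles are long, and their jumps are exponentially small.

The analysis uses only the following three properties. It therefore applies to any system that has them, in finite or infinite dimension. We write $\mathbb E$ for the ensemble average, and $\mathbb E_n,\mathbb P_n$ for averages and probabilities given the history up to $t_n$. The initial depth is fixed, $t_0=0$ and $\mathbf r(0)=0$. The constants are $C_0>1$, $\eta\in(0,1]$ and $\delta_j,\theta_j\in[1/C_0,C_0]$.

**(H1)** The ratios $\ell_{n+1}/\ell_n$ and $w_n/\ell_n$ lie in $[1/C_0,C_0]$, and

$$\mathbb E_n\Big|\frac{\ell_{n+1}}{\ell_n}-\delta_{j_n}\Big|+\mathbb E_n\Big|\frac{w_n}{\ell_n}-\theta_{j_n}\Big|+\sum_j|\mathbb P_n(j_n=j)-p_j|\le C_0\ell_n^{-\eta}. \tag{5}$$

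**(H2)** If some $\delta_j>1$, then for every $L$ there are $n_L$ and $c_L>0$ such that $\mathbb P_n(\ell_{n+n_L}>L)\ge c_L$ for all $n$.

**(H3)** There is a martingale $\mathbf m_n$ with $\mathbf m_0=0$ such that $|\mathbf r(t)-\mathbf m_n|\le C_0\ell_n^{-\eta}$ for $t_n\le t\le t_{n+1}$. Its increments satisfy $v_n:=\mathbb E_n|\Delta\mathbf m_n|^2\ge\phi(\ell_n)$ for some positive nonincreasing function $\phi$.

No Markov property, contraction or renewal structure is assumed. Appendix D proves that the reduced model satisfies (H1)–(H3) with $\eta=1/2$.

## III. Effective diffusion of solitons

Define

$$\rho(s)=\sum_jp_j\delta_j^s,\qquad \Lambda=\rho'(0)=\sum_jp_j\ln\delta_j. \tag{6}$$

We exclude the degenerate case in which all $\delta_j=1$. If $\Lambda<0$ and some $\delta_j>1$, strict convexity gives a unique $\alpha>0$ with

$$\sum_jp_j\delta_j^\alpha=1. \tag{7}$$

We have $\alpha<1$ exactly when $\rho(1)>1$. Below, $f\asymp g$ means that $f/g$ stays between two positive constants as $t\to\infty$.

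**Theorem 1.** *Under (H1)–(H3), the ensemble-averaged squared displacement $M(t)=\mathbb E|\mathbf r(t)|^2$ behaves as in Table I. In case (a), $\mathbf r(t)$ converges almost surely.*

| Case | Condition | $M(t)$ | Behavior | Example below |
|---|---|---|---|---|
| (a) | $\Lambda>0$ | bounded | no diffusion | $\lambda<1/4$ |
| (b) | $\Lambda=0$ | $\asymp\ln t$ | ultraslow | $\lambda=1/4$ |
| (c) | $\Lambda<0$, $\rho(1)>1$ | $\asymp t^\alpha$ | anomalous | $1/4<\lambda<4/7$ |
| (d) | $\rho(1)=1$ | $\asymp t/\ln t$ | borderline | $\lambda=4/7$ |
| (e) | $\rho(1)<1$ | $\asymp t$ | normal | $\lambda>4/7$ |

*Table I. The five regimes of the transition.*

The proof is in Appendix A. The soliton is subdiffusive when the geometric mean of the multipliers is below one and their arithmetic mean is above one. The gap between these two means forces a window.

**Corollary 1.** *Let $p_j$ and $\delta_j$ depend continuously on $\mu$, with the $\delta_j$ never all equal. Suppose that case (a) holds at one end of a parameter interval and case (e) at the other. Then case (c) holds on a nonempty open subset, and every $\alpha\in(0,1)$ occurs there.*

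*Proof.* Fix $s\in(0,1)$. Strict convexity of $\ln\rho$ gives $s\Lambda<\ln\rho(s)<s\ln\rho(1)$. Hence $\ln\rho(s)$ changes sign along the interval. At a zero, $\Lambda<0<\ln\rho(1)$ and $\alpha=s$. The conditions of case (c) are strict inequalities, so they define an open set. ∎

In the reduced model, subdiffusion thus survives all small changes of the rates, the probabilities $p_j$, the nonlinear terms and the burst coefficients. Branching is essential: for $J=1$, the soliton passes directly from rest to normal diffusion.

The next result concerns the waiting time between appreciable jumps. It is proved in Appendix B.

**Theorem 2.** *Assume (H1), $\Lambda<0$, and that some $\delta_j>1$. Fix a sufficiently large $L$. For a cycle with $\ell_n>L$, let $\Theta$ be the time from $t_n$ to the start of the next cycle with depth at most $L$. Then*

$$\mathbb P_n(\Theta>t)\asymp t^{-\alpha},$$

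*with constants that depend on $\ell_n$. This includes the range $\alpha\ge1$.*

The power law therefore persists into the normal regime, and its exponent passes continuously through 1. This agrees qualitatively with the two tails reported in Ref. [2].

As an example, take $J=2$, $p_1=p_2=1/2$, $\bar\kappa_0=\bar\lambda_0$, $\bar\kappa_1/\bar\lambda_1=1/4$ and $\bar\kappa_2=1$. Vary the single growth rate $\lambda=\bar\lambda_2$. Then $\delta_1=1/4$ and $\delta_2=1/\lambda$, and Eq. (7) becomes

$$\lambda=(2-4^{-\alpha})^{-1/\alpha}.$$

The exponents $1/2$, $3/4$ and $1.3$ occur at $\lambda=4/9$, $0.514$ and $0.627$. These values are an illustration, not a fit.

To identify the limiting process, we need two time averages to exist.

**(H4)** There are constants $\psi$ and $v$ such that, almost surely,

$$\frac1n\sum_{k<n}\big(\mathbb E_k\ell_{k+1}^\alpha-\ell_k^\alpha\big)\to\psi,\qquad \frac1n\sum_{k<n}\mathbb E_k\big[\Delta\mathbf m_k\Delta\mathbf m_k^{\mathsf T}\big]\to\frac v2\,\mathbb I. \tag{8}$$

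Appendix D shows that, in case (c), the reduced model has an ergodic stationary law for its amplitudes at the times $t_n$. Condition (H4) holds for almost every initial amplitude under that law. In the linear version with constant coefficients, it holds for every initial amplitude.

We also use the Kesten–Goldie theorem [11,12] in the following form. Let $i_0,i_1,\dots$ be independent with law $(p_j)$, and put

$$W=\sum_{n\ge0}\delta_{i_0}\cdots\delta_{i_{n-1}}\theta_{i_n}. \tag{9}$$

Suppose that Eq. (7) holds and that the $\ln\delta_j$ are *nonarithmetic*, meaning that they are not all integer multiples of one number. Then $x^\alpha\mathbb P(W>x)$ has a finite positive limit as $x\to\infty$. For $\alpha<1$, let $K$ be that limit multiplied by $\Gamma(1-\alpha)$.

Let $\mathbf B$ be planar Brownian motion with $\mathbb E|\mathbf B(u)|^2=u$. Let $S$ be an independent stable subordinator with $\mathbb Ee^{-yS(u)}=e^{-uy^\alpha}$, and let $\mathcal E$ be its inverse.

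**Theorem 3.** *In case (c), assume (H1)–(H4) and nonarithmetic $\ln\delta_j$. Then $\psi>0$ and $v>0$. With $C_\alpha=K\psi/v$,*

$$t^{-\alpha/2}\,\mathbf r(tu)\Longrightarrow\mathbf B\big(\mathcal E(u)/C_\alpha\big)\qquad(t\to\infty) \tag{10}$$

*in distribution, for the topology of locally uniform convergence in $u$. All moments of $t^{-\alpha/2}|\mathbf r(t)|$ converge. In particular,*

$$M(t)\sim\langle D_\alpha\rangle_{\rm E}\,t^\alpha,\qquad \langle D_\alpha\rangle_{\rm E}=\frac{v}{K\psi\,\Gamma(1+\alpha)}. \tag{11}$$

The proof is in Appendix C. The limit is the same as for a subdiffusive CTRW [17], although successive cycle durations are strongly dependent. When lag and observation time grow in proportion, the rescaled time-averaged squared displacement therefore has the same random limit as for a CTRW. This is weak ergodicity breaking.

## IV. Distribution of generalized diffusivities

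Following Refs. [1,18], consider $D=|\mathbf r(t+\tau)-\mathbf r(t)|^2/\tau^\alpha$. Its ensemble distribution at $t=0$ is $p^{\rm E}_\alpha$. Its distribution over $t\in[0,T-\tau]$ along one trajectory is $p^{\rm T}_\alpha$. We need the Fox functions

$$H_b(x)=H^{2,0}_{1,2}\left[x\,\middle|\,\begin{matrix}(b-\alpha,\alpha)\\(0,1),(0,1)\end{matrix}\right],\qquad \int_0^\infty x^qH_b(x)\,dx=\frac{\Gamma(1+q)^2}{\Gamma(b+\alpha q)}. \tag{12}$$

**Corollary 2.** *Under the assumptions of Theorem 3, let $\tau\to\infty$ with $\tau/T\le1/2$ fixed, and put $\vartheta=\tau/(T-\tau)$. In the sense of weak convergence,*

$$p_\alpha^{\rm E}\to C_\alpha H_1(C_\alpha D), \tag{13}$$

$$\langle p^{\rm T}_\alpha\rangle_{\rm E}\to(1-P)\,\delta(D)+C_\alpha\left[\sum_{n=0}^\infty\frac{\vartheta^{\,n+1-\alpha}}{\Gamma(1+\alpha-n)}H_{n+2-\alpha}(C_\alpha D)-\vartheta H_2(C_\alpha D)\right]. \tag{14}$$

*The weight of the continuous part is*

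$$P=\frac{I_{\tau/T}(1-\alpha,1+\alpha)-\tau/T}{1-\tau/T}, \tag{15}$$

*where $I$ is the regularized incomplete beta function.*

*Proof.* Both distributions depend continuously on the rescaled path, so we may compute with the limit (10) and set $\tau=1$. Given $\mathcal E$, a squared displacement is exponentially distributed with mean $\Delta\mathcal E/C_\alpha$. Also,

$$\mathbb E\,\mathcal E(x)^q=\frac{\Gamma(1+q)\,x^{\alpha q}}{\Gamma(1+\alpha q)}\qquad(q>-1).$$

Comparison with Eq. (12) gives Eq. (13).

For $q>0$, write

$$[\mathcal E(t+1)-\mathcal E(t)]^q=q\int_0^\infty\mathbf 1\{t<S(l)\le t+1\}\,[\mathcal E(t+1)-l]^{q-1}\,dl.$$

Apply the Markov property of $S$ at $l$, and use its renewal density $u^{\alpha-1}/\Gamma(\alpha)$. This gives the aging formula known from Ref. [19],

$$\mathbb E[\mathcal E(t+1)-\mathcal E(t)]^q=\frac{\Gamma(1+q)}{\Gamma(\alpha)\Gamma(1-\alpha+\alpha q)}\int_0^1x^{\alpha q-\alpha}(t+1-x)^{\alpha-1}dx.$$

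Averaging over $0\le t\le1/\vartheta$, we find that the $q$th moment of $C_\alpha D$ is

$$\frac{\vartheta\,\Gamma(1+q)^2}{\Gamma(1+\alpha)\Gamma(1-\alpha+\alpha q)}\int_0^1x^{\alpha q-\alpha}\big[(\vartheta^{-1}+1-x)^\alpha-(1-x)^\alpha\big]dx. \tag{16}$$

Letting $q\downarrow0$ gives Eq. (15).

For $\vartheta\le1$, expand the first power in the bracket binomially in $1-x$. Each term is a beta integral, and comparison with Eq. (12) gives the terms of Eq. (14). For $b>1$, the beta integral also expresses $H_b$ as a positive mixture of rescaled copies of $H_1$, with mass $1/\Gamma(b)$. The $n$th term therefore has $L^1$ norm $O(n^{-2})$, and the series converges. Uniqueness of the Mellin transform completes the proof. ∎

Equation (13) is the expression that Ref. [1] compared with the soliton data. The time-averaged expression used there is the $n=0$ term of Eq. (14), with $\vartheta$ replaced by $\tau/T$ and $D$ rescaled by $\tau^{1-\alpha}$.

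The remaining terms have relative size $(\tau/T)^\alpha$, and they matter at the values of that comparison. For $\alpha=1/2$ and $\tau/T=0.1$, Eq. (15) gives $P=0.329$. The formula of Ref. [1] gives $0.403$, which is 22% too large. This correction applies equally to an ordinary CTRW.

## V. Conclusions

Chaotic switching between symmetric states produces the observed order of regimes: rest, subdiffusion and normal diffusion. When the branches have unequal multipliers, a continuous passage from rest to normal diffusion must cross an open anomalous window and every exponent in $(0,1)$. The heavy tail, the thresholds and the distributions of generalized diffusivities all follow from the dynamics, with no rate tuned to zero.

These statements are proved under (H1)–(H4), which we verified for the reduced model. We have not shown that Eq. (1) contains such a network at the parameters of Ref. [1].

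The question can be tested numerically. During a long wait, two symmetry-breaking amplitudes should alternate. The ratios of successive large depths should cluster near finitely many values $\delta_j$. Inserted into Eq. (7), those values and their frequencies should reproduce the measured exponent without a fit. Rounding errors limit the attainable depth, so the test may need extended precision.

## Appendix A: The five regimes

We use the Lyapunov-function method for random processes [20]. Constants $c,C>0$ may change from line to line. For a process $X_n$ determined by the history up to $t_n$, define its drift $\mathcal AX_n=\mathbb E_nX_{n+1}-X_n$. For a bounded stopping time $N$,

$$\mathbb EX_N=\mathbb EX_0+\mathbb E\sum_{n<N}\mathcal AX_n.$$

Unbounded stopping times are handled by truncation.

For Lipschitz $f$, (H1) gives $\mathbb E_nf(\ell_{n+1}/\ell_n)=\sum_jp_jf(\delta_j)+O(\ell_n^{-\eta})$. Hence, for every real $s$,

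$$\mathcal A\ell^s=(\rho(s)-1)\ell^s+O(\ell^{s-\eta}),\qquad \mathcal A\ln\ell=\Lambda+O(\ell^{-\eta}). \tag{A1}$$

If $\rho(1)=1$, then $\rho'(1)>0$ and

$$\mathcal A(\ell\ln\ell)=\rho'(1)\ell+O\big(\ell^{1-\eta}(1+\ln\ell)\big). \tag{A2}$$

**Lemma.** *Suppose that some $\delta_j>1$. Let $U$ be strictly increasing on $[1,\infty)$, with $\mathcal AU(\ell_n)\ge g(\ell_n)$ whenever $\ell_n>L$, where $0<g\le1$. Put $h=n_{L+1}$ and*

$$Q_n=\big(U(\ell_n)-U(L)\big)_+,\qquad F_n=\frac1h\sum_{k<h}\mathbb E_nQ_{n+k}.$$

*Then $\mathcal AF_n\ge c\,g(\ell_n)$ at every depth, and $0\le F_n\le U(C_0^h\ell_n)-U(1)$.*

*Proof.* If $\ell_n>L$, then $\mathcal AQ_n\ge g(\ell_n)$. Otherwise $Q_n=0$. So $Q$ is a submartingale. Now $h\,\mathcal AF_n=\mathbb E_nQ_{n+h}-Q_n$. This is at least $g(\ell_n)$ in the first case. In the second, (H2) bounds it below by $c_{L+1}[U(L+1)-U(L)]$. The bound on $F_n$ follows from (H1). ∎

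Define

$$\nu=\nu(t)=\min\{n:t_n>t\},\qquad \sigma_R=\min\{n:\ell_n>R\}.$$

By (H1), $\nu\le C_0t+1$ and $\nu\le\sigma_{C_0t}+1$. For $R\ge\ell_0$, we also have $\ell_n\le C_0R$ up to and including $n=\sigma_R$.

By (H3), $|\Delta\mathbf m_n|\le C\ell_n^{-\eta}$ and $|\mathbf r(t)-\mathbf m_\nu|\le C$. It therefore suffices to estimate

$$\widetilde M(t)=\mathbb E|\mathbf m_\nu|^2=\mathbb E\sum_{n<\nu}v_n.$$

**Case (a).** Choose $s\in(0,\eta)$ with $\rho(-s)<1$. The Lemma applies to $U=-\ell^{-s}$ with $g=c\ell^{-s}$, and gives $F_n\le1$. Therefore $\mathbb E\sum_n\ell_n^{-s}<\infty$. It follows that $\ell_n\to\infty$ and that $\mathbf m_n$ is bounded in $L^2$. So $M$ is bounded and $\mathbf r(t)$ converges almost surely.

**Case (b).** Take $s\in(0,\eta)$. Now $\rho(-s)>1$, so the Lemma applies to $U=\ln\ell+\ell^{-s}$ with $g=c\ell^{-s}$. This gives

$$\mathbb E\sum_{n<\sigma_R}\ell_n^{-s}\le C\ln R.$$

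Taking $R=C_0t$ proves $\widetilde M\le C\ln t$. The same estimate gives $\mathbb E\sigma_R\le CR^s\ln R$, and hence $\mathbb Et_{\sigma_R}\le CR^{1+s}\ln R$.

For the lower bound take $R=t^{1/3}$, so that $\mathbb P(\sigma_R<\nu)\to1$. The drift of $\ln\ell-\ell^{-s}$ is bounded, and it is nonpositive above some $L$. Stopping at $\sigma_R\wedge\nu$ gives

$$\mathbb E\#\{n<\nu:\ell_n\le L\}\ge c\ln t.$$

Each of these cycles contributes at least $\phi(L)$ to $\widetilde M$.

**Reduction for $\Lambda<0$.** For any $s>0$ with $\rho(s)<1$, Eq. (A1) gives $\mathcal A\ell^s\le C-c\ell^s$. Consequently

$$\sup_n\mathbb E\ell_n^s<\infty. \tag{A3}$$

For large $L$, we also have $\mathcal A\ell^s\le-1+C\,\mathbf 1\{\ell\le L\}$. Summing up to $\nu$ yields $\mathbb E\#\{n<\nu:\ell_n\le L\}\ge c\,\mathbb E\nu-C$. Thus $\widetilde M\asymp\mathbb E\nu$.

**Case (e).** Equation (A3) with $s=1$ gives $\mathbb Et_n\le Cn$. By Markov's inequality, $\nu\ge ct$ with probability at least $1/2$. The upper bound is $\nu\le C_0t+1$.

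**Upper bounds in (c) and (d).** Here $\alpha\le1$. Choose $\max(0,\alpha-\eta)<s<\alpha$. By Eq. (A1), for large $\ell$,

$$\mathcal A(\ell^\alpha-\ell^s)\ge1,\qquad \mathcal A(\ell^\alpha+\ell^s)\le0. \tag{A4}$$

Apply the Lemma to $U=\ell^\alpha-\ell^s$. For $k<h$ we have $\mathbb E_n\ell_{n+k}^\alpha=\ell_n^\alpha+O(\ell_n^{\alpha-\eta})$, so

$$\mathcal AF_n\ge c,\qquad F_n=\ell_n^\alpha+O(\ell_n^s). \tag{A5}$$

It follows that $\mathbb E\sigma_R\le CR^\alpha$. The same bound holds for the remaining number of cycles, conditionally on any history before $\sigma_R$. Repeated use of Markov's inequality gives

$$\mathbb P\big(\nu(t)>xt^\alpha\big)\le Ce^{-cx}\qquad(t\ge1). \tag{A6}$$

This proves the upper bound in (c).

In (d), put

$$\Phi_n=(F_n\ln t-\ell_n\ln\ell_n)\,\mathbf 1\{\ell_n\le t\}.$$

By Eq. (A5), $|\Phi_n|\le Ct$. If $\ell_n\le t/C_0$, Eqs. (A2) and (A5) give $\mathcal A\Phi_n\ge c\ln t-C\ell_n$. Otherwise $\mathcal A\Phi_n\ge-Ct$. In both cases,

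$$\mathcal A\Phi_n\ge c\ln t-C\min(\ell_n,t).$$

Since $\sum_{n<\nu}\min(\ell_n,t)\le(C_0+1)t$, summation gives $\mathbb E\nu\le Ct/\ln t$.

**Lower bounds in (c) and (d).** Let $N=n\wedge\sigma_t$ with $n\ge1$. The drift of $\ell^\alpha+\ell^s$ is bounded above, so

$$\mathbb E\ell_N^\alpha\le Cn,\qquad \mathbb P(\sigma_t\le n)\le Cnt^{-\alpha}.$$

In (c), set $X=\ell$ and $b=t^{1-\alpha}$. In (d), set $X=\ell\ln\ell$ and $b=\ln t$. In both cases $\mathcal AX\ge c\ell-C$ and $X_N\le Cb\,\ell_N^\alpha$. Therefore

$$\mathbb Et_N\le C_0\,\mathbb E\sum_{k<N}\ell_k\le Cbn.$$

For $n=\lfloor\epsilon t/b\rfloor$, these bounds give $\mathbb P(t_n>t)\le C\epsilon$. Choosing $\epsilon$ small yields $\mathbb E\nu\ge ct/b$. This completes the proof of Theorem 1. ∎

## Appendix B: Tail of the waiting times

Shift the index so that $n=0$. Let $\zeta$ be the first index with $\ell_\zeta\le L$, so that $\Theta=t_\zeta$. Choose $\max(0,\alpha-\eta)<s<\alpha$. Take $L$ so large that Eq. (A4) and $\mathcal A\ell^s\le-c\ell^s$ hold above $L$. These estimates do not require $\alpha\le1$.

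Stop the two functions in Eq. (A4) at $\zeta\wedge\sigma_R$, which has finite mean by the first inequality. With $U=\ell^\alpha-\ell^s$, we obtain for $R\ge\ell_0$

$$\frac{U(\ell_0)-U(L)}{(C_0R)^\alpha}\le\mathbb P(\sigma_R<\zeta)\le\frac{2\ell_0^\alpha}{R^\alpha}. \tag{B1}$$

A cycle of depth greater than $C_0t$ lasts longer than $t$. This proves the lower bound.

For the upper bound, let $N_i$ count the indices $k<\zeta$ with $2^i\le\ell_k<2^{i+1}$. At any $k<\zeta$, the drift of $\ell^s$ gives

$$\mathbb E_k\sum_{k\le l<\zeta}\ell_l^s\le C\ell_k^s.$$

From any visit to this band, the expected number of further visits is thus bounded uniformly in $i$. Repeated use of Markov's inequality shows that $N_i$, given $N_i\ge1$, has a uniform geometric tail. With Eq. (B1) and $q=\alpha+1$, this gives $\mathbb EN_i^q\le C2^{-i\alpha}$.

On the event $\sigma_t>\zeta$,

$$\Theta\le C_0\sum_{2^i\le t}2^{i+1}N_i.$$

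By Minkowski's inequality, the right side has $L^q$ norm at most $Ct^{1-\alpha/q}$. Markov's inequality and Eq. (B1) now give $\mathbb P(\Theta>t)\le Ct^{-\alpha}$. This proves Theorem 2. ∎

## Appendix C: The scaling limit

**Positivity of the constants.** We have $\mathcal A\ell_k^\alpha=O(\ell_k^{\alpha-\eta})$. By Eq. (A3), these variables are bounded in $L^p$ for some $p>1$. Hence (H4) gives $\psi=\lim_n\mathbb E\ell_n^\alpha/n$, and Eq. (A5) gives $\psi>0$. For large $L$, Eq. (A3) also gives $\mathbb Ev_n\ge\phi(L)/2$, so $v>0$.

**A test function.** Let $G(x)=\mathbb Ee^{-xW}$. Equation (9) and the tail of $W$ imply

$$G(x)=\sum_jp_je^{-x\theta_j}G(\delta_jx),\qquad 1-G(x)\sim Kx^\alpha\quad(x\downarrow0). \tag{C1}$$

The function $1-G$ is concave and vanishes at zero. Thus $x|G'(x)|\le1-G(x)\le Cx^\alpha$ for all $x>0$.

Put $f_x(a,b)=1-e^{-xa}G(xb)$. On $[1/C_0,C_0]^2$, this function and its first derivatives are bounded by $Cx^\alpha$. Define

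$$d_k=G(\epsilon\ell_k)-\mathbb E_k\big[e^{-\epsilon w_k}G(\epsilon\ell_{k+1})\big].$$

With $x=\epsilon\ell_k$, Eq. (C1) gives

$$d_k=\mathbb E_kf_x\Big(\frac{w_k}{\ell_k},\frac{\ell_{k+1}}{\ell_k}\Big)-\sum_jp_jf_x(\theta_j,\delta_j).$$

So (H1) yields $|d_k|\le C\epsilon^\alpha\ell_k^{\alpha-\eta}$.

At bounded depth, Eq. (C1) and $\alpha<1$ give $\epsilon^{-\alpha}d_k\to K\mathcal A\ell_k^\alpha$ uniformly as $\epsilon\to0$. Large depths are controlled by Eq. (A3). Therefore

$$\sup_k\mathbb E\big|\epsilon^{-\alpha}d_k-K\mathcal A\ell_k^\alpha\big|\to0. \tag{C2}$$

**Joint limit of displacement and time.** Fix $y>0$, $\mathbf q\in\mathbb R^2$ and $0\le u_0<u_1$. For large $N$, set $\epsilon=yN^{-1/\alpha}$ and $k_i=\lfloor Nu_i\rfloor$. For $k\ge k_0$, put

$$Z_k=\exp\!\Big[\frac{i\mathbf q\cdot(\mathbf m_k-\mathbf m_{k_0})}{\sqrt N}-\epsilon(t_k-t_{k_0})\Big],\qquad Y_k=Z_kG(\epsilon\ell_k).$$

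Write $J_k=e^{i\mathbf q\cdot\Delta\mathbf m_k/\sqrt N}-1$. Then

$$\mathcal AY_k=Z_k\Big\{-d_k+\mathbb E_kJ_k-\mathbb E_k\big[J_k\big(1-e^{-\epsilon w_k}G(\epsilon\ell_{k+1})\big)\big]\Big\}.$$

Choose $s\in(\alpha/2,\alpha)$. The last term is $O(N^{-1/2}(\epsilon\ell_k)^s)$, so it is $o(1/N)$ in $L^1$ by Eq. (A3). The martingale property gives

$$\mathbb E_kJ_k=-\frac1{2N}\mathbb E_k(\mathbf q\cdot\Delta\mathbf m_k)^2+O(N^{-3/2}).$$

Moreover, $|Y_k-Z_k|\le\min\{1,C(\epsilon\ell_k)^s\}$. Together with Eq. (C2), this gives

$$\mathcal AY_k=-\frac{g_k}NY_k+o(1/N),\qquad g_k=Ky^\alpha\mathcal A\ell_k^\alpha+\tfrac12\mathbb E_k(\mathbf q\cdot\Delta\mathbf m_k)^2. \tag{C3}$$

The error estimate holds in $L^1$, uniformly in $k$. The $g_k$ are bounded in $L^p$ for some $p\in(1,2]$.

Let $\Gamma_k=N^{-1}\sum_{k_0\le l<k}g_l$ and $\bar g=K\psi y^\alpha+v|\mathbf q|^2/4$. By (H4), almost surely $\Gamma_{\lfloor Nu\rfloor}\to\bar g(u-u_0)$ uniformly on $[u_0,u_1]$.

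Stop at the first $k$ with $|\Gamma_{k+1}|>\bar gu_1+1$. This is a stopping time, because $g_k$ is known at $t_k$. It precedes $k_1$ with probability tending to zero. Before it, $\Gamma_k$ and $g_k/N$ are bounded, and Eq. (C3) gives

$$\mathcal A(e^{\Gamma_k}Y_k)=O(|g_k/N|^p)+o(1/N)=o(1/N)\quad\text{in }L^1.$$

The stopped process is bounded, and $Y_{k_0}\to1$ in $L^1$. Summing over $k$ therefore yields

$$\mathbb E_{k_0}Z_{k_1}\to e^{-\bar g(u_1-u_0)}\quad\text{in }L^1.$$

Applied to successive intervals, this proves convergence of the finite-dimensional distributions

$$\big(N^{-1/2}\mathbf m_{\lfloor Nu\rfloor},\,N^{-1/\alpha}t_{\lfloor Nu\rfloor}\big)\Longrightarrow\big(\mathbf B(vu),\,S(K\psi u)\big).$$

The two limits are independent because their joint transform factorizes.

**Inversion.** The first component is tight with continuous limits, since it is a diffusively rescaled martingale with bounded increments.

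Set $N=t^\alpha$. Since $S$ is strictly increasing, $t^{-\alpha}\nu(tu)$ converges, jointly with the first component, to $\mathcal E(u)/(K\psi)$. These functions are monotone and their limit is continuous, so the convergence is locally uniform. Composition and $|\mathbf r(t)-\mathbf m_{\nu(t)}|\le C$ give Eq. (10).

Finally, Burkholder's inequality and Eq. (A6) give

$$\mathbb E|\mathbf m_\nu|^{2q}\le C\,\mathbb E\nu^q\le Ct^{\alpha q}\qquad(q\ge1).$$

Thus all moments converge. Equation (11) follows from $\mathbb E\,\mathcal E(1)=1/\Gamma(1+\alpha)$. This proves Theorem 3. ∎

## Appendix D: Verification for the reduced model

**(H1).** For small $\epsilon_0$, the logarithmic growth rate of $|z_+|$ and decay rate of $|z_-|$ stay between positive constants. Hence $\int(|z_+|+|z_-|)\,dt\le C$ over a quiet stage. The nonlinear terms therefore change each logarithmic amplitude by only $O(\epsilon_0)$.

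Let a stage in $S_j$ start with $-\ln|z_+|=u$ and last for a time $w$. Let $u'$ be the corresponding initial value for the next stage. Then

$$\int_0^w\operatorname{Re}\lambda_j\,dt=u+O(\epsilon_0),\qquad u'=\int_0^w\operatorname{Re}\kappa_j\,dt+b+O(\epsilon_0). \tag{D1}$$

Here $b\in[2,C]$ collects the burst factors before and after the stage. In particular, $w/u$ and $u'/u$ lie between positive constants.

Up to bounded terms, the integrals of $\operatorname{Re}\lambda_j-\bar\lambda_j$ and $\operatorname{Re}\kappa_j-\bar\kappa_j$ are sums of independent, bounded, centered variables. By Doob's inequality, their expected absolute maxima up to time $Cu$ are $O(\sqrt u)$. Conditionally on the start of the stage,

$$\mathbb E\Big|w-\frac u{\bar\lambda_j}\Big|+\mathbb E\Big|u'-\frac{\bar\kappa_j}{\bar\lambda_j}u\Big|\le C\sqrt u.$$

The branch is chosen by a new symbol, so its conditional law is $(p_j)$. Composing the two stages proves (H1), with Eq. (4) and $\eta=1/2$.

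**(H2).** Each state has a symbol with $\operatorname{Re}\kappa_j/\operatorname{Re}\lambda_j\ge\bar\kappa_j/\bar\lambda_j$. If that symbol repeats throughout the stage, Eq. (D1) gives $u'\ge(\bar\kappa_j/\bar\lambda_j)u+1$ for small $\epsilon_0$. A cycle made of two such stages, through a state with $\delta_j>1$, increases the depth by at least one.

Take $n_L=\lceil L\rceil$. If $\ell_n>LC_0^{n_L}$, then $\ell_{n+n_L}>L$ with certainty. Otherwise, $n_L$ such cycles prescribe a bounded number of symbols, so their probability is bounded below.

**(H3).** Take $\mathbf m_n=r(t_n)$. By Eq. (D1), both jumps of cycle $n$ have modulus between $ce^{-C\ell_n}$ and $Ce^{-c\ell_n}$. Each is $e^{i\varphi}$ times a factor independent of that angle. The jumps are therefore martingale differences with isotropic conditional covariance, and (H3) follows.

**(H4).** The amplitudes at the times $t_n$ form a Markov chain on

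$$\{\min|a_2|\le|z_2|\le1/e,\quad 0<|z_3|\le1/e\}.$$

Assigning separate independent symbol sequences to the stages and bursts does not change its law. With these sequences fixed, the next state depends continuously on the present one, because $|z_+|$ crosses 1 transversally. So the chain is Feller.

In case (c), Eq. (A3) makes its distributions tight. The Krylov–Bogolyubov argument and ergodic decomposition give an ergodic stationary law under which $\ell^s$ is integrable for all $s<\alpha$. The summands in Eq. (8) are integrable functions of the state. Birkhoff's theorem proves (H4) for almost every initial state under this law.

Finally, suppose that $N_\pm=0$, that the rates do not depend on $\xi$, and that $|a_m|$ and $|d|$ are constants. After the first cycle,

$$\ell_{n+1}=\delta_{j_n}\ell_n+b_{j_n}$$

with constants $b_j$. Two solutions with the same branch sequence approach each other almost surely, since $\Lambda<0$. The summands in Eq. (8) are now uniformly continuous functions of $\ell$. Hence (H4) holds, with the same constants, for every initial amplitude. ∎
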